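\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bPi}{\overline{\Pi}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SMod}{SMod}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{mainCorollary}[mainTheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{The image of the Birman--Hilden lifting map for 3-manifolds}
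\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a regular branched cover of a hyperbolic surface, the Birman--Hilden lifting map is injective and its image is given by the normalizer of the deck group. Lucas showed that injectivity usually fails for $3$-manifolds, and asked what happens to the second statement. We determine the image up to finite index for a class of actions containing all actions of cyclic groups and of groups of odd order. The only further condition on a mapping class is that it preserve the homotopy classes of the ramification curves. We also list exactly when the symmetric mapping class group has infinite index in the normalizer. The main step is a Dehn--Nielsen--Baer theorem for reducible $3$-orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating question and main results}
Let $M$ be a closed connected oriented manifold and $G\le\Diff^+(M)$ a finite group. Write $\Gamma$ for the image of $G$ in $\Mod(M)=\pi_0(\Homeo^+(M))$, and $\Norm(\Gamma)$ for its normalizer. A mapping class is \emph{symmetric} if some representative normalizes $G$, that is, if it is lifted from $M/G$. These classes form a subgroup $\SMod(M)\le\Norm(\Gamma)$, and $\SMod(M)/\Gamma$ is the image of the lifting map.

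When $M$ is a hyperbolic surface, Birman--Hilden theory has two halves: the lifting map is injective, and $\SMod(M)=\Norm(\Gamma)$ \cite{BH,MH,MW}. The second half lets one recognize a symmetric class without producing a symmetric homeomorphism. Margalit--Winarski \cite{MW} asked how the theory extends to dimension three. Lucas \cite{Luc} proved that the first half fails for most branched covers of $3$-manifolds, and raised the problem of the second half \cite[\S2.3]{Luc}.

\begin{question}\label{q}
Which mapping classes of a closed $3$-manifold are symmetric? Is every element of $\Norm(\Gamma)$ symmetric?
\end{question}

From now on $\dim M=3$. We say that the action has \emph{cyclic type} if every subgroup of $G$ that preserves an embedded $2$-sphere and its coorientation is cyclic. A noncyclic finite subgroup of $\mathrm{SO}(3)$ has several involutions, so this holds whenever $G$ has at most one involution. In particular, it holds for all cyclic groups and all groups of odd order.

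For an action of cyclic type, the set $B$ of points with nontrivial stabilizer is a link, and every symmetric homeomorphism preserves $B$. Thus $\SMod(M)$ lies in the subgroup $\Norm(\Gamma,B)\le\Norm(\Gamma)$ that permutes the free homotopy classes of the unoriented components of $B$. This obstruction has no counterpart on surfaces. Our first result says that, up to finite index, there is no other.

\begin{mainTheorem}\label{A}
For every action of cyclic type on a closed oriented $3$-manifold, $\SMod(M)$ has finite index in $\Norm(\Gamma,B)$.
\end{mainTheorem}

For example, let $\Sigma$ be a compact orientable surface with boundary, and let $\Z/k$ act on $M=\partial(\Sigma\times D^2)$ by rotating the disk. Then $\Gamma$ is trivial, $\pi_1(M)=\pi_1(\Sigma)$ is free, and $B=\partial\Sigma$. So $\Norm(\Gamma)$ maps onto $\Out(\pi_1(\Sigma))$, while $\SMod(M)$ maps into the stabilizer of the boundary. In this case Theorem~\ref{A} is a form of the Dehn--Nielsen--Baer theorem for $\Sigma$.

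Surfaces of this kind account for the whole difference between $\SMod(M)$ and $\Norm(\Gamma)$. Cut $M/G$ into irreducible pieces along spheres and \emph{footballs} (spheres with two cone points). Take an annulus for each singular circle of a piece that meets a cut, and join these annuli by one band for each football. We call the components the \emph{ribbon surfaces} of the decomposition; see Section~\ref{ribbon}.

A ribbon surface has \emph{outer} boundary circles, which are singular circles of $M/G$, and one \emph{inner} boundary circle for each annulus. An inner circle has an \emph{order} in $\{1,2,\dots,\infty\}$, namely the degree with which the corresponding singular circle is covered in the universal cover of its piece. Let $r$ be the number of inner circles of order greater than $1$. Let $g$ be the first Betti number of the surface obtained by capping all inner circles with disks. The ribbon surface is \emph{small} if one of the following holds:
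\begin{enumerate}[label=(\roman*)]
\item $g=0$ and $r\le2$;
\item $g=0$, $r=3$, and the three orders equal $2$;
\item $g=1$, $r\le1$, and all orders are finite;
\item $r=0$ and the capped surface is a one-holed torus.
\end{enumerate}

\begin{mainTheorem}\label{B}
For an action of cyclic type, $\SMod(M)$ has finite index in $\Norm(\Gamma)$ if and only if every ribbon surface is small.
\end{mainTheorem}

Thus the second half of the Birman--Hilden theorem holds up to finite index for free actions, and for the hyperelliptic covers of the unlink studied in \cite{Luc}. It fails by an infinite index for some of the most familiar branched covers.

\begin{mainCorollary}\label{C}
Let $M$ be the $k$-fold cyclic cover of $S^3$ branched over a knot with prime summands $K_1,\dots,K_n$, where $k\ge2$. Let $M_i$ be the corresponding cover for $K_i$, and let $m_i$ be the order of its ramification curve in $\pi_1(M_i)$. Then $[\Norm(\Gamma):\SMod(M)]$ is finite if and only if at most two of the $m_i$ exceed $1$, or exactly three do and these equal $2$. In particular, the index is infinite if three of the groups $\pi_1(M_i)$ are infinite.
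\end{mainCorollary}

\subsection{Application: rigidity and nonuniqueness of actions}
An equivariant homotopy equivalence remembers the fixed curves, whereas a map that commutes with $G$ only up to homotopy may not. This gives one positive and one negative consequence.

\begin{mainCorollary}\label{D}
Consider an action of cyclic type.
\begin{enumerate}[label=(\roman*)]
\item The subgroup of $\Out(\pi_1(M))$ induced by equivariant homeomorphisms has finite index in the subgroup induced by equivariant homotopy equivalences.
\item If some ribbon surface is not small, then infinitely many smooth actions induce the given homomorphism $G\to\Mod(M)$, and no two of them are conjugate by a homeomorphism homotopic to the identity.
\end{enumerate}
\end{mainCorollary}

\subsection{Key idea: the normalizer of a rotation}
Let $\pi$ be the orbifold fundamental group of $M/G$; this is the relative fundamental group of \cite{Luc}. An automorphism of $\pi$ need not preserve the splitting along footballs. However, it does carry normalizers of rotation groups to normalizers of rotation groups, and modulo the rotations these are the fundamental groups of $2$-orbifolds built from the ribbon surfaces. The ramification curves appear as their boundary curves. Realizing an automorphism then becomes a problem on a surface.

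In Corollary~\ref{C} with all $m_i=\infty$, the normalizer acts on a free group $\langle\lambda_1,\dots,\lambda_n\rangle$ by conjugating the generators, as in a loop braid group. The symmetric classes also preserve the conjugacy class of $\lambda_1\cdots\lambda_n$, so they act as ordinary braids.

\subsection{Earlier work}
For irreducible orbifolds, the realization of automorphisms by homeomorphisms is classical \cite{Zim82,Zim86,MS,Tak}, and we use it as an input. For connected sums of manifolds see McCullough \cite{McC}. Takeuchi--Yokoyama \cite{TY} studied the geometric realization of splittings of $3$-orbifold groups. Chen--Tshishiku \cite{CT} and Bregman--Tshishiku \cite{BT} address the complementary problem of realizing finite groups of mapping classes of reducible $3$-manifolds.

Our decomposition is a geometric version of the tree of cylinders of Guirardel--Levitt \cite{GL}. Separating automorphisms of vertex groups from twists follows Levitt \cite{Lev}. The braiding of the summands of a knot is familiar from the work of Budney \cite{Bud}.

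\subsection{The remaining cases}
Our results hold up to finite index, and we do not compute that index. We also do not treat actions in which a dihedral group preserves a cooriented sphere. There the singular set may have vertices, and we expect that further invariants are needed.

\subsection{Outline}
Section~\ref{prelim} collects the facts we need about orbifolds. Section~\ref{ribbon} constructs the ribbon surfaces and studies their automorphisms. Section~\ref{dnb} proves the Dehn--Nielsen--Baer theorem, and Section~\ref{proofs} deduces the results above.

\section{Preliminaries}\label{prelim}

\subsection{Orbifolds of cyclic type}
Our $3$-orbifolds are closed, connected, oriented, and finitely covered by manifolds. Spherical suborbifolds are two-sided. Such an orbifold $O$ has \emph{cyclic type} if every spherical $2$-suborbifold is an ordinary sphere or a football.

The quotient of an action of cyclic type has cyclic type, because a spherical suborbifold $S$ lifts to a sphere whose coorientation-preserving stabilizer is $\pi_1(S)$. If we cut $O$ along disjoint spheres and footballs and attach discal orbifolds, called \emph{caps}, then the resulting \emph{pieces} again have cyclic type. They are covered by manifolds because one can cut and cap equivariantly upstairs.

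The singular set of $O$ is a link. We call the complement of an open tubular neighborhood of this link the \emph{exterior}. An \emph{axis} is a component of the preimage of the link in the universal cover. All points of an axis have the same stabilizer, a finite cyclic group which we call its \emph{rotation group}.

\begin{lemma}\label{split}
Let $O$ have cyclic type.
\begin{enumerate}[label=(\alph*)]
\item $O$ is a connected sum, along ordinary spheres, of copies of $S^1\times S^2$ and orbifolds $O_i\not\cong S^3$ with irreducible exteriors.
\item If $O$ has irreducible exterior, then some finite family $\cF$ of disjoint footballs cuts $O$ into irreducible pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
These are standard; see \cite[Ch.~3]{BMP} and \cite{Pet}. Part (a) is the prime decomposition of the exterior. For (b), a football meets the exterior in an annulus, which is incompressible because meridians are nontrivial in $\pi_1(O)$. By Kneser--Haken finiteness there is a maximal disjoint family of such annuli that are neither boundary parallel nor parallel to each other. A sphere or football in a resulting piece can be moved off the caps. It then bounds a discal orbifold in that piece, by irreducibility of the exterior or by maximality.
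\end{proof}

We fix a decomposition as in Lemma~\ref{split}; any choice will do.

\begin{lemma}\label{smith}
Let $P$ be irreducible of cyclic type. Then $\pi_1(P)$ is finite or one-ended, and has finitely many conjugacy classes of finite subgroups. The rotation groups of distinct axes intersect trivially.
\end{lemma}
\begin{proof}
By the equivariant sphere theorem, the manifold covers of $P$ are irreducible \cite[Ch.~3]{BMP}. By geometrization, the universal cover is therefore $S^3$ or $\R^3$. In the second case every finite subgroup fixes a point \cite{KS}, and compactness of $P$ gives finitely many conjugacy classes. By Smith theory, an element of prime order that fixes an axis has connected fixed set. Hence it fixes only one axis.
\end{proof}

\subsection{Two subgroups of the outer automorphism group}
Let $\pi=\pi_1(O)$. A \emph{marking} assigns to each singular circle the conjugacy class of an element $\beta\in\pi$ represented by a loop on the boundary of its tubular neighborhood that runs $d\ge1$ times along it. Given a marking, we define two subgroups of $\Out(\pi)$:
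\begin{itemize}
\item $\cA(O)$ consists of the classes that fix every marked conjugacy class;
\item $\cH(O)$ consists of the classes induced by orientation-preserving orbifold homeomorphisms that are the identity on the singular link.
\end{itemize}

\begin{lemma}\label{easy}
The subgroup $\cH(O)\cap\cA(O)$ has finite index in $\cH(O)$.
\end{lemma}
\begin{proof}
A marked element $\beta$ preserves an axis, with rotation group $Z$ say. A homeomorphism as above has a lift that fixes this axis pointwise, and the lift conjugates $\beta$ into the finite set $\beta Z$. So the class of $\beta$ has a finite $\cH(O)$-orbit.
\end{proof}

We often use the following elementary fact. Given a homomorphism $q$ defined on a group $A$, a subgroup $A'$ has finite index in $A$ if and only if $q(A')$ has finite index in $q(A)$ and $A'\cap\ker q$ has finite index in $\ker q$.

\subsection{Results that we quote}\leavevmode
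\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item\label{Q1} For a closed oriented $3$-manifold $M$, the map $\Mod(M)\to\Out(\pi_1(M))$ has finite kernel \cite[Prop.~2.1]{HW}, \cite{McC}.

\item\label{Q2} If $P$ is an irreducible $3$-orbifold as above, then homeomorphisms of $P$ induce a finite-index subgroup of $\Out(\pi_1(P))$. This is vacuous if $\pi_1(P)$ is finite. Otherwise, by geometrization \cite{BLP,DL}, it follows from Mostow rigidity in the hyperbolic case and from \cite{MS,Zim82,Zim86} in the Seifert fibered and Haken cases; see also \cite{Tak}. Passing to finite index and isotoping, we see that $\cH(P)$ has finite index.

\item\label{Q3} Let $S$ be a compact hyperbolic $2$-orbifold, possibly nonorientable, whose only singularities are cone points. Every automorphism of $\pi_1(S)$ that preserves the conjugacy class of each boundary subgroup is induced by a homeomorphism \cite{MH,ZVC,Fuj}.

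\item\label{Q4} Let $\pi=A_1*\dots*A_n*F_s$, where $F_s$ is free and each $A_i$ is nontrivial, freely indecomposable, and not infinite cyclic. The subgroup $\Out^0(\pi)$ that preserves the conjugacy class of each $A_i$ has finite index and surjects onto $\prod_i\Out(A_i)$. The kernel is generated by partial conjugations of the $A_i$, and by transvections and inversions of the free generators \cite{Gil}. For a connected sum, these generators are induced by slides and spins \cite{McC}.
\end{enumerate}

\subsection{Groupoids}
We compose paths from left to right, and all automorphisms of groupoids fix every object. An automorphism $\Phi$ of a connected groupoid determines an outer automorphism of its vertex group, and every outer automorphism arises in this way. Two automorphisms determine the same class exactly when they differ by a \emph{modification}
\[
\alpha\longmapsto z_b\,\Phi(\alpha)\,z_{b'}^{-1}\qquad(\alpha\colon b\to b'),
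\]
where $z_b$ is a loop at $b$. If $\Phi$ acts by conjugation on a vertex group of a connected subgroupoid, then a modification at the objects of that subgroupoid makes $\Phi$ the identity on it.

\section{Ribbon surfaces}\label{ribbon}

In this section $O$ has cyclic type and irreducible exterior, and the family $\cF$ of Lemma~\ref{split}(b) is nonempty. Let $T$ be the Bass--Serre tree of $\cF$. Its vertex groups are the groups $\pi_P=\pi_1(P)$ of the pieces, and its edge groups are rotation groups.

\subsection{The construction}
Let $E$ be the set of singular circles of pieces that pass through a cap. For $e\in E$, choose a tubular neighborhood $U_e$ in its piece whose interior contains the caps on $e$. The tori $\partial U_e$ lie in $O$. They cut $O$ into the complements $P^-=P-\bigcup_e\operatorname{int}U_e$ and a remainder, whose components we denote by $Y$. Each $Y$ is made of punctured neighborhoods $U_e$ glued along footballs.

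Rotating the normal disks defines a circle action on $U_e$. We choose the caps to be invariant, and the orbits to agree on the two sides of each football. The orbit space of $Y$ is then a compact surface $\Sigma_Y$, made of annuli glued along arcs. This is a \emph{ribbon surface}. Its inner circles $\lambda_e$ are the images of the tori $\partial U_e$, and its outer circles are the singular circles of $O$ in $Y$. The ribbon surfaces of a general orbifold of cyclic type are those of its summands $O_i$.

\begin{lemma}\label{lift}
A diffeomorphism of $\Sigma_Y$ that is the identity near the boundary lifts to an orientation-preserving homeomorphism of $Y$ that is the identity near $\partial Y$ and near the singular link.
\end{lemma}
\begin{proof}
Away from a collar of the outer circles, $Y$ is a circle bundle with orientable total space. Over a surface with boundary, a circle bundle is determined by its first Stiefel--Whitney class. So this bundle is the unit tangent bundle, and the derivative provides a lift.
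\end{proof}

\subsection{The fundamental groupoid}
Choose a point $b_e\in\partial U_e$ for each $e\in E$, and let $\Pi$ be the orbifold fundamental groupoid of $O$ on these points. Let $\Pi_P$ and $\Pi_Y$ be the subgroupoids represented by paths in $P^-$ and in $Y$. The vertex group of $\Pi_P$ is $\pi_P$, and each object belongs to exactly one $\Pi_P$.

Let $G_e$ be the image of $\pi_1(\partial U_e,b_e)$ in $\Pi$, and let $Z_e\le G_e$ be generated by the meridian. Then $G_e$ is the stabilizer in $\pi_P$ of an axis over $e$, and $Z_e$ is its rotation group. The quotient $G_e/Z_e$ is generated by $\lambda_e$, and its cardinality $m_e$ is the order of the inner circle.

By van Kampen's theorem, $\Pi$ is obtained from the $\Pi_P$ by adjoining a morphism $t_F\colon b_e\to b_{e'}$ for each $F\in\cF$. Here $t_F$ is a path in $Y$ crossing $F$ once, and the only relations say that $t_F$ conjugates $Z_e$ to $Z_{e'}$ by a given isomorphism. Regrouping this presentation shows that $\Pi$ is the pushout of the $\Pi_P$ and the $\Pi_Y$ along the $G_e$. It also shows that $\Pi_Y$ is presented by its groups $G_e$, its morphisms $t_F$, and the same relations.

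Killing the groups $Z_e$ in $\Pi_Y$ gives a groupoid $\bPi_Y$. It is the fundamental groupoid of $\Sigma_Y$ modulo the relations $\lambda_e^{m_e}=1$ for finite $m_e$. Let $\widehat\Sigma_Y$ be obtained by capping each inner circle of finite order with a cone disk of that order. The vertex group of $\bPi_Y$ is
\[
H_Y=\pi_1(\widehat\Sigma_Y)=F_g*C_1*\dots*C_r,
\]
where the $C_i$ are the nontrivial groups $\langle\lambda_e\rangle$.

The next lemma describes $\Pi_Y$ without reference to $\cF$.

\begin{lemma}\label{cyl}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A morphism $b_e\to b_{e'}$ of $\Pi$ conjugates $Z_e$ onto $Z_{e'}$ if and only if it lies in some $\Pi_Y$.
\item Let $\beta$ be a loop in $\Pi_Y$ whose image in $H_Y$ is not conjugate into any $\langle\lambda_e\rangle$. If a loop $\beta'$ of $\Pi_Y$ with the same base point is conjugate to $\beta$ in $\Pi$, then it is conjugate to $\beta$ in $\Pi_Y$.
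\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=Z_e$ be the rotation group of an axis $\ell$ in the lifted piece at a vertex $v$ of $T$. The stabilizer of an edge at $v$ is the rotation group of the axis through the corresponding cap. If $Z$ fixes this edge, Lemma~\ref{smith} shows that this axis is $\ell$. So the edge has stabilizer exactly $Z$, and $Z$ is also the rotation group of an axis at its other endpoint.

By induction, every edge of the subtree $T^Z$ has stabilizer $Z$, and each vertex of $T^Z$ carries exactly one axis with rotation group $Z$. The punctured neighborhoods of these axes are glued along the edges of $T^Z$. They form a single component $\widetilde Y$ of the preimage of $Y$.

A morphism that conjugates $Z_e$ onto $Z_{e'}$ therefore lifts to a path with both endpoints in $\widetilde Y$. Since $\widetilde Y$ is connected, the morphism lies in $\Pi_Y$. The converse is clear from the presentation. This proves (a).

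In particular, the vertex group of $\Pi_Y$ is the normalizer of $Z$. The quotient $H_Y$ acts on $T^Z$ with trivial edge stabilizers, and its vertex stabilizers are the conjugates of the groups $\langle\lambda_e\rangle$. In (b), $\beta$ is thus hyperbolic on $T$, and so is $\beta'$. Both preserve $T^Z$, so their translation lines lie in $T^Z$. An element conjugating one to the other carries an edge of $T^Z$ to an edge of $T^Z$. Hence it normalizes $Z$.
\end{proof}

Write $\Aut(\Pi_Y)$ for the group of automorphisms that fix each $G_e$ pointwise. Write $\Aut(\bPi_Y)$ for the group of automorphisms that fix each $\lambda_e$, and $\Aut_\partial(\bPi_Y)$ for the subgroup that also fixes the conjugacy class of each oriented outer circle.

\begin{lemma}\label{finite}
The map $\Aut(\Pi_Y)\to\Aut(\bPi_Y)$ has finite kernel and finite-index image.
\end{lemma}
\begin{proof}
An element of the kernel multiplies each $t_F$ by an element of a finite group $Z_e$, and these choices determine it. So the kernel is finite.

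The isomorphism $Z_e\to Z_{e'}$ induced by a morphism of $\Pi_Y$ depends only on its image in $\bPi_Y$. This defines a functor from $\bPi_Y$ to a finite groupoid, and a finite-index subgroup of $\Aut(\bPi_Y)$ preserves it. Given $\Phi$ in that subgroup, fix the $G_e$ and send each $t_F$ to any lift of $\Phi(t_F)$. This respects the relations. The resulting map is the identity on the $Z_e$ and an automorphism modulo them, so it is an automorphism.
\end{proof}

\subsection{Automorphisms of a ribbon surface}
We drop the subscript $Y$ in the next two lemmas.

\begin{lemma}\label{surface}
The diffeomorphisms of $\Sigma$ that are the identity near the boundary induce a finite-index subgroup of $\Aut_\partial(\bPi)$.
\end{lemma}
\begin{proof}
We consider the image and the kernel of $\Aut_\partial(\bPi)\to\Out(H)$.

If $H$ is virtually cyclic, then $\Out(H)$ is finite. Otherwise $\widehat\Sigma$ is hyperbolic, and \ref{Q3} realizes each element of the image by a homeomorphism of $\widehat\Sigma$. A finite-index subgroup of the mapping class group of $\widehat\Sigma$ is represented by diffeomorphisms that are the identity near the boundary and near the capping disks. Thus we realize a finite-index subgroup of the image.

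The kernel consists of the modifications of the identity in which each $z_{b_e}$ centralizes $\lambda_e$. It is therefore a quotient of the product of these centralizers. If $m_e>1$, the centralizer is $\langle\lambda_e\rangle$, and it is realized by Dehn twists about a curve parallel to $\lambda_e$. If $m_e=1$, the centralizer is all of $H$. In that case, cap $\lambda_e$ with a disk and push the disk around an orientation-preserving loop. This realizes the modification by that loop at $b_e$, and such loops form a subgroup of index at most $2$. Thus we realize a finite-index subgroup of the kernel as well.
\end{proof}

\begin{lemma}\label{small}
The subgroup $\Aut_\partial(\bPi)$ has finite index in $\Aut(\bPi)$ if and only if $\Sigma$ is small.
\end{lemma}
\begin{proof}
The image $D$ of $\Aut(\bPi)$ in $\Out(H)$ consists of the classes that fix the conjugacy class of every $\lambda_e$. We must decide when all outer circles have finite $D$-orbits.

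Suppose that $\Sigma$ is small. In case (i), normal forms show that $D$ is trivial. In case (iii), $H$ is $\Z$ or $\Z*\Z/m$, so $\Out(H)$ is finite. In case (iv), the outer circle is the commutator of a basis of $F_2$, and by Nielsen's theorem its class is preserved up to inversion. In case (ii), the outer circle is $\lambda_1\lambda_2\lambda_3$. Its square is the commutator of the basis $\lambda_1\lambda_2$, $\lambda_3\lambda_2$ of the subgroup of even words. Nielsen's theorem applies again, because elements of infinite order in $H$ have unique roots.

Now suppose that $\Sigma$ is not small. We use the standard presentations of $H$, and distinguish conjugacy classes by cyclically reduced forms in a free product.

If $g=0$, the outer circle is $\lambda_1w$ with $w=\lambda_2\cdots\lambda_r$ and $r\ge3$. Since (ii) fails, we can number the factors so that $H'=C_2*\dots*C_r$ is not virtually cyclic. Then $w$ has infinitely many conjugates $w'$ in $H'$. Conjugating $H'$ and fixing $C_1$ carries the outer circle to the pairwise nonconjugate elements $\lambda_1w'$.

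If $g\ge1$, we can write $H=H'*\langle t\rangle$ so that all $C_i$ lie in $H'$ and some outer circle has one of the forms
\[
t,\qquad t^2w,\qquad t\,a\,t^{-1}a^{-1}w\qquad(w\in H').
\]
The first form occurs when there are several outer circles. If there is only one, the second occurs when $\Sigma$ is nonorientable, and the third when $\Sigma$ is orientable. In the third form, $a$ generates a free factor of $H'$ and $w$ lies in a complementary factor. The group $H'$ is infinite because (iii) fails. The automorphisms that fix $H'$ and send $t$ to $th$, for $h\in H'$, carry these elements to
\[
th,\qquad t\,h\,t\,(hw),\qquad t\,(hah^{-1})\,t^{-1}(a^{-1}w).
\]
The first two families contain infinitely many conjugacy classes. So does the third unless $H'=\langle a\rangle$, which is case (iv).
\end{proof}

\section{A Dehn--Nielsen--Baer theorem}\label{dnb}

\begin{theorem}\label{main}
Let $O$ be a marked orbifold of cyclic type, and let $\pi=\pi_1(O)$. Then $\cH(O)$ and $\cA(O)$ are commensurable. They have finite index in $\Out(\pi)$ if and only if every ribbon surface of $O$ is small.
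\end{theorem}

By Lemma~\ref{easy}, the first statement amounts to showing that $\cH(O)$ contains a finite-index subgroup of $\cA(O)$.

\subsection{The case of an irreducible exterior}
If $\cF$ is empty, then $O$ is irreducible and the theorem follows from \ref{Q2} and Lemma~\ref{easy}. So assume that $\cF$ is nonempty, and use the notation of Section~\ref{ribbon}.

\smallskip
\noindent\emph{Step 1: the pieces.}
By Lemma~\ref{smith}, the infinite vertex groups of $T$ are exactly the maximal one-ended subgroups of $\pi$. Also, $\pi$ has finitely many conjugacy classes of finite subgroups. Hence there is a finite-index subgroup $\Out_0\le\Out(\pi)$ consisting of the classes that preserve the conjugacy class of each infinite $\pi_P$ and act by conjugation on each finite $\pi_P$. An infinite $\pi_P$ fixes a unique vertex, so it is its own normalizer. We obtain a homomorphism
\[
q\colon\Out_0\longrightarrow\prod_{\pi_P\text{ infinite}}\Out(\pi_P).
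\]
Every element of $\cH(P)$ has a representative that is the identity on the caps, and this extends by the identity to $O$. By \ref{Q2}, the image of $\cH(O)\cap\Out_0$ under $q$ has finite index in the product. By Lemma~\ref{easy}, so does the image of $\cH(O)\cap\cA(O)\cap\Out_0$.

\smallskip
\noindent\emph{Step 2: the kernel of $q$.}
Let $\cB$ be the group of automorphisms of $\Pi$ that are the identity on every $\Pi_P$. A class in $\ker q$ acts by conjugation on every $\pi_P$, and the groupoids $\Pi_P$ have disjoint sets of objects. So a modification gives it a representative in $\cB$. Thus $\ker q$ is the image of $\cB$ in $\Out(\pi)$.

An element of $\cB$ fixes each $Z_e$, so by Lemma~\ref{cyl}(a) it preserves each $\Pi_Y$. The pushout description of $\Pi$ now gives
\[
\cB=\prod_Y\Aut(\Pi_Y).
\]
Let $\cB_\partial\le\cB$ be the preimage of $\prod_Y\Aut_\partial(\bPi_Y)$. By Lemma~\ref{lift}, diffeomorphisms of $\Sigma_Y$ fixing a neighborhood of the boundary lift to $Y$ and extend by the identity to $O$. Lemmas~\ref{finite} and~\ref{surface} then show that a finite-index subgroup of $\cB_\partial$ maps into $\cH(O)$.

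\smallskip
\noindent\emph{Step 3: the marking.}
We claim that if $\Phi\in\cB$ represents an element of $\cA(O)$, then $\Phi\in\cB_\partial$.

Let $\omega\in H_Y$ be an outer circle. Its marking is represented by a loop $\beta$ of $\Pi_Y$ that maps to $\omega^d$ with $d\ge1$. If $\omega$ is conjugate into some $\langle\lambda_e\rangle$, then $\Phi$ fixes its class because $\Phi$ fixes $\lambda_e$. Otherwise $\omega$ is hyperbolic on $T^{Z_e}$, and so is $\omega^d$. By assumption $\Phi(\beta)$ is conjugate to $\beta$ in $\Pi$, hence in $\Pi_Y$ by Lemma~\ref{cyl}(b). So $\Phi(\omega)^d$ is conjugate to $\omega^d$ in $H_Y$. Hyperbolic elements of $H_Y$ have unique roots, since edge stabilizers are trivial. Therefore $\Phi(\omega)$ is conjugate to $\omega$, which proves the claim.

\smallskip
\noindent\emph{Step 4: conclusion.}
By Steps 2 and 3, $\cH(O)$ contains a finite-index subgroup of $\cA(O)\cap\ker q$. Together with Step 1, this shows that $\cH(O)$ contains a finite-index subgroup of $\cA(O)$.

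By Step 1 again, $\cA(O)$ has finite index in $\Out(\pi)$ if and only if its preimage in $\cB$ has finite index in $\cB$. By Steps 2 and 3 and Lemma~\ref{easy}, this preimage is a finite-index subgroup of $\cB_\partial$. By Lemmas~\ref{finite} and~\ref{small}, $\cB_\partial$ has finite index in $\cB$ exactly when every $\Sigma_Y$ is small.

\subsection{The general case}
Decompose $O$ as in Lemma~\ref{split}(a), so that $\pi=A_1*\dots*A_n*F_s$ with $A_i=\pi_1(O_i)$.

We check the hypotheses of \ref{Q4}. If $O_i$ is irreducible, then $A_i$ is finite or one-ended, and it is nontrivial by the Poincar\'e conjecture. Otherwise, $A_i$ splits over nontrivial finite groups with finite or one-ended vertex groups. In any action of $A_i$ on a tree with trivial edge stabilizers, each of these vertex groups fixes a unique vertex, and adjacent ones fix the same vertex. So $A_i$ has a global fixed point. Thus $A_i$ is freely indecomposable, and it is not $\Z$ because it has torsion.

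Let $p\colon\Out^0(\pi)\to\prod_i\Out(A_i)$ be the surjection of \ref{Q4}. Each singular circle lies in one $O_i$, and elements of $A_i$ that are conjugate in $\pi$ are conjugate in $A_i$. Hence
\[
\cA(O)\cap\Out^0(\pi)=p^{-1}\Bigl(\prod_i\cA(O_i)\Bigr).
\]
Every element of $\pi$ is represented by a loop in the exterior. So the slides and spins that generate $\ker p$ can be supported in the exterior, and $\ker p\le\cH(O)$. Every element of $\cH(O_i)$ has a representative fixing a nonsingular ball, and this extends to $O$. Hence
\[
\cH(O)\ \ge\ p^{-1}\Bigl(\prod_i\cH(O_i)\Bigr).
\]
Both statements of Theorem~\ref{main} now follow from the corresponding statements for the $O_i$. \qed

\section{Proofs of the main results}\label{proofs}

Let $O=M/G$ and $\Lambda=\pi_1(M)$, so that there is an exact sequence
\begin{equation}\label{ext}
1\longrightarrow\Lambda\longrightarrow\pi\longrightarrow G\longrightarrow1.
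\end{equation}
Mark each singular circle of $O$ by the class of a component of $B$ above it.

Let $\cZ\le\Out(\Lambda)$ be the centralizer of the image of $G$. Let $\cZ_B\le\cZ$ be the subgroup that fixes the class of each oriented component of $B$. Let $\cN\le\Aut(\pi)$ be the subgroup that preserves $\Lambda$ and induces the identity on $G$; it has finite index because $\pi$ is finitely generated.

\begin{lemma}\label{extend}
The restriction map $\cN\to\cZ$ has finite-index image.
\end{lemma}
\begin{proof}
The equivalence classes of extensions of $G$ by $\Lambda$ with the given outer action form a torsor under $H^2(G;Z(\Lambda))$ \cite[\S IV.6]{Bro}. This group is finite, since the center of $\Lambda$ is finitely generated. The group $\cZ$ acts on this finite set, and the stabilizer of \eqref{ext} is the image of $\cN$.
\end{proof}

\begin{lemma}\label{equiv}
Orientation-preserving homeomorphisms of $M$ that commute with $G$ induce every element of a finite-index subgroup of $\cZ_B$.
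\end{lemma}
\begin{proof}
Let $\cN_B\le\cN$ be the preimage of $\cZ_B$. It maps into $\cA(O)$, so by Theorem~\ref{main} a finite-index subgroup of it maps into $\cH(O)$. Each $\phi$ in this subgroup is conjugation by an orientation-preserving homeomorphism of the universal cover, namely a suitable lift of a homeomorphism of $O$. Since $\phi\in\cN$, this homeomorphism descends to $M$ and commutes with $G$. Lemma~\ref{extend} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
A finite-index subgroup of $\Norm(\Gamma,B)$ centralizes $\Gamma$ and fixes the class of each oriented component of $B$. It therefore maps into $\cZ_B$, with finite kernel by \ref{Q1}. By Lemma~\ref{equiv}, the image of $\SMod(M)$ contains a finite-index subgroup of $\cZ_B$. So $\SMod(M)$ has finite index in $\Norm(\Gamma,B)$. \qed

\subsection{Proof of Theorem~\ref{B}}
Theorem~\ref{main}, applied to $M$ with empty singular set, shows that $\Mod(M)$ has finite-index image in $\Out(\Lambda)$. If $f\in\Mod(M)$ maps into $\cZ$, then its commutators with the elements of $\Gamma$ lie in the finite kernel of \ref{Q1}. So the centralizer of $\Gamma$ has finite index in the preimage of $\cZ$. It follows that the image of $\Norm(\Gamma)$ in $\Out(\Lambda)$ is commensurable with $\cZ$. By Lemma~\ref{extend}, it is commensurable with the image of $\cN$.

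By Theorem~\ref{A}, $\SMod(M)$ has finite index in $\Norm(\Gamma)$ if and only if the class of every component of $B$ has a finite orbit under $\Norm(\Gamma)$, or equivalently under $\cN$. Now $\cN$ has finite index in $\Aut(\pi)$, and a conjugacy class of $\pi$ contained in $\Lambda$ is a finite union of conjugacy classes of $\Lambda$. So this condition says that $\cA(O)$ has finite index in $\Out(\pi)$. By Theorem~\ref{main}, this holds exactly when every ribbon surface is small. \qed

\subsection{Proof of Corollary~\ref{C}}
If $n\le1$, then $O$ is irreducible and the index is finite. Otherwise, $n-1$ decomposing spheres cut $O$ into the irreducible pieces $M_i/(\Z/k)$. There is a single ribbon surface, with $g=0$ and $n$ inner circles. The ramification curve of $M_i$ maps homeomorphically onto $K_i$, so the $i$th inner circle has order $m_i$. Now apply Theorem~\ref{B}. If $\pi_1(M_i)$ is infinite, then the axes lie in $\R^3$ and are lines by Smith theory, so $m_i=\infty$. \qed

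\subsection{Proof of Corollary~\ref{D}}
An equivariant homotopy equivalence induces an element of $\cZ$. It also restricts to a homotopy equivalence on the fixed set of each element of $G$, so it permutes the classes of the unoriented components of $B$. Hence a finite-index subgroup of the classes it can induce lies in $\cZ_B$, and (i) follows from Lemma~\ref{equiv}.

For (ii), Theorems~\ref{A} and~\ref{B} show that the set of homotopy classes of components of $B$ has an infinite orbit under $\Norm(\Gamma)$, and hence under the centralizer of $\Gamma$. Choose diffeomorphisms $f_1,f_2,\dots$ representing elements of this centralizer and carrying that set to pairwise distinct sets. The actions $\gamma\mapsto f_j\gamma f_j^{-1}$ all induce the same homomorphism $G\to\Mod(M)$. Their ramification links $f_j(B)$ represent distinct sets of homotopy classes, so no homeomorphism homotopic to the identity conjugates one action to another. \qed

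\begin{thebibliography}{Zim86}\small
\bibitem[BH73]{BH} J. Birman and H. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. 97 (1973).
\bibitem[BLP05]{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005).
\bibitem[BMP03]{BMP} M. Boileau, S. Maillot and J. Porti, \emph{Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15, SMF, 2003.
\bibitem[BT26]{BT} C. Bregman and B. Tshishiku, \emph{Sphere decomposition for finite subgroups of 3-manifold mapping class groups}, arXiv:2610.31798.
\bibitem[Bro82]{Bro} K. Brown, \emph{Cohomology of groups}, Springer, 1982.
\bibitem[Bud07]{Bud} R. Budney, \emph{Little cubes and long knots}, Topology 46 (2007).
\bibitem[CT22]{CT} L. Chen and B. Tshishiku, \emph{Nielsen realization for sphere twists on 3-manifolds}, arXiv:2204.04820.
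\bibitem[DL09]{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009).
\bibitem[Fuj02]{Fuj} K. Fujiwara, \emph{On the outer automorphism group of a hyperbolic group}, Israel J. Math. 131 (2002).
\bibitem[Gil87]{Gil} N. Gilbert, \emph{Presentations of the automorphism group of a free product}, Proc. London Math. Soc. 54 (1987).
\bibitem[GL11]{GL} V. Guirardel and G. Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. 15 (2011).
\bibitem[HW10]{HW} A. Hatcher and N. Wahl, \emph{Stabilization for mapping class groups of 3-manifolds}, Duke Math. J. 155 (2010).
\bibitem[KS92]{KS} S. Kwasik and R. Schultz, \emph{Icosahedral group actions on $\R^3$}, Invent. Math. 108 (1992).
\bibitem[Lev05]{Lev} G. Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata 114 (2005).
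\bibitem[Luc24]{Luc} T. Lucas, \emph{Birman--Hilden theory for 3-manifolds}, arXiv:2408.07798.
\bibitem[MH75]{MH} C. Maclachlan and W. Harvey, \emph{On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. 30 (1975).
\bibitem[MW21]{MW} D. Margalit and R. Winarski, \emph{Braid groups and mapping class groups: the Birman--Hilden theory}, Bull. Lond. Math. Soc. 53 (2021).
\bibitem[McC90]{McC} D. McCullough, \emph{Topological and algebraic automorphisms of 3-manifolds}, Lecture Notes in Math. 1425, Springer, 1990.
\bibitem[MS86]{MS} W. Meeks and P. Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. 86 (1986).
\bibitem[Pet07]{Pet} C. Petronio, \emph{Spherical splitting of 3-orbifolds}, Math. Proc. Cambridge Philos. Soc. 142 (2007).
\bibitem[Tak91]{Tak} Y. Takeuchi, \emph{Waldhausen's classification theorem for finitely uniformizable 3-orbifolds}, Trans. Amer. Math. Soc. 328 (1991).
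\bibitem[TY99]{TY} Y. Takeuchi and M. Yokoyama, \emph{The geometric realizations of the decompositions of 3-orbifold fundamental groups}, Topology Appl. 95 (1999).
\bibitem[ZVC80]{ZVC} H. Zieschang, E. Vogt and H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. 835, Springer, 1980.
\bibitem[Zim82]{Zim82} B. Zimmermann, \emph{Das Nielsensche Realisierungsproblem f\"ur hinreichend gro{\ss}e 3-Mannigfaltigkeiten}, Math. Z. 180 (1982).
\bibitem[Zim86]{Zim86} B. Zimmermann, \emph{Finite group actions on Haken 3-manifolds}, Quart. J. Math. Oxford 37 (1986).
\end{thebibliography}

\end{document}
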